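\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\lb}{\lambda_\beta}
\newcommand{\lbe}{\lambda_{\beta\eta}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\pow}{\mathscr{P}}
\newcommand{\Mod}{\mathbf{Mod}}
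\newcommand{\Th}{\mathit{Th}}
\newcommand{\Thle}{\mathit{Th}_{\sqsubseteq}}
\newcommand{\Ap}{\mathit{Ap}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\ext}[1]{\lVert #1\rVert}
\newcommand{\names}{\vartriangleright}
\newcommand{\ctok}{\mathsf{tok}}
\newcommand{\cmap}{\mathsf{map}}
\newcommand{\cpair}{\mathsf{pair}}
\newcommand{\clam}{\mathsf{lam}}

\title{A non-syntactical model of $\lambda_\beta$,\\ and effective models for all $\lambda$-theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Since the early eighties it has been asked whether $\beta$-conversion is the theory of a model of the untyped $\lambda$-calculus defined without recourse to syntax. We give such a model. It is the graph model with countable sets of premises which is freely generated by all the partial injections from $\pow(\nat)\times\nat$ to $\nat$. Its equational and order theories are both $\lb$, and a variant has theory $\lbe$. These models are $\omega_1$-continuous rather than Scott continuous.

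We then consider effective models, understood as reflexive modest sets, in which the representable functions are exactly the computable ones. Berline, Manzonetto and Salibra proved that their effective domain models omit $\lb$ and $\lbe$. We prove that, once no order is required, \emph{every} consistent $\lambda$-theory has an effective model. This follows from an embedding theorem: every countable well-pointed Cartesian closed category with inhabited objects is equivalent to a full Cartesian closed subcategory of the modest sets. Finally, for $\lb$ and $\lbe$ we obtain totally numbered models with $\Delta^0_2$ equality, and we show that this bound is optimal in the arithmetical hierarchy.
\end{abstract}

\noindent{\bf key words}: $\lambda$-calculus, $\lambda$-theories, completeness, graph models, effective $\lambda$-models, modest sets, realizability.

\tableofcontents

\section{Introduction}

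\subsection{Theories and semantics}

\textbf{$\lambda$-theories.} The congruences on $\lambda$-terms which contain $\beta$-conversion are called $\lambda$-theories. The smallest is $\lb$, the smallest extensional one is $\lbe$, and there is a continuum of others. Each model $D$ determines a $\lambda$-theory $\Th(D)$. An ordered model also has an order theory $\Thle(D)$, made of the inequalities it satisfies.

\medskip\noindent
\textbf{Semantics.} Models are usually found as reflexive objects in a Cartesian closed category (\emph{ccc}) chosen in advance, such as that of Scott continuous functions. The most elementary are the \emph{graph models}. Such a model is the powerset of a set $G$ in which every pair $(a,\alpha)$, with $a\subseteq G$ finite and $\alpha\in G$, is coded by an element $a\to\alpha$. We refer to the surveys \cite{Ber00,Ber06}. A semantics is \emph{complete} if every consistent $\lambda$-theory is the theory of one of its models.

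\subsection{Three problems}

\textbf{A non-syntactical model of $\lb$.} The problem which motivates the work of Berline, Manzonetto and Salibra \cite{BMS} is to find a model with theory $\lb$, or $\lbe$, which is not manufactured from $\lambda$-terms. It was first stated in print by Honsell and Ronchi Della Rocca \cite{HR92}; for its Scott continuous version see \cite{TLCA}. In the typed setting such models were provided by Friedman \cite{Fri75} for simple types, and by Berardi and Berline \cite{BB02} for system $F$.

The closest untyped result is due to Di Gianantonio, Honsell and Plotkin \cite{DHP95}, who built an $\omega_1$-continuous model with theory $\lbe$. It is an inverse limit whose first stage is made from the term model, and for this reason it is not counted as non-syntactical in \cite{BMS}. On the negative side, no graph model has theory $\lb$ \cite{BS08}, and no graph model has a recursively enumerable (r.e.) order theory \cite{BMS}. Later, Carraro and Salibra \cite{CS09} showed that the extensional reflexive Scott domains all satisfy equations which are not in $\lbe$.

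\medskip\noindent
\textbf{Is effectivity an obstacle?} It is proved in \cite{BMS} that an effective model, in the sense of that paper, cannot have theory $\lb$ or $\lbe$. That notion has two ingredients. One is that application and abstraction are computable. The other is that the model is an effectively given domain. The first makes sense without the second: it leads to reflexive objects among Ershov's numbered sets \cite{Ers73,LM90} or, allowing partial numberings, among the \emph{modest sets} of realizability theory \cite{Hyl82,vO08}. We ask which $\lambda$-theories are excluded by computability alone.

\medskip\noindent
\textbf{Completeness.} Scott's semantics is incomplete \cite{HR92}, and Salibra \cite{Sal03} proved the same for every semantics whose models are ordered and have a least element. Every theory can be represented in a presheaf category built from that theory \cite{Sco80}, or in a class of nominal topological structures designed for the purpose \cite{GG13}. We ask whether realizability, a standard semantics which is fixed independently of the theory, is complete.

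\subsection{Methodology}

1) \emph{Keep the gluing, and enlarge the arity.} The least theory of a graph model is obtained by freely completing the disjoint union of all finite partial pairs \cite{BS08,BMS}; free completion is due to Longo \cite{Lon83}. We use the same recipe with ``countable'' in place of ``finite''. The relevance of $\omega_1$-continuity to the problem was discovered in \cite{DHP95}, and webs of infinite arity occur in \cite{BG97}.

2) \emph{Read the elements of the web as types.} We interpret them as subsets of an arbitrary countable model, as in completeness proofs for type assignment \cite{Hin83}. A countable intersection of types can then single out one element of that model. Relating the model under study to a term model is also the strategy of \cite{Fri75,DHP95}.

3) \emph{Make names opaque.} To turn a given model into an effective one, we name its elements by tokens whose meaning is generic in the sense of Baire category. A program which respects this meaning can only compute a function that was already representable.

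4) \emph{Recover a function from its value at a fresh token.} This idea comes from normalization by evaluation \cite{BS91} and from the semantics of higher-order abstract syntax \cite{Hof99}. Our difficulty is that a program can refer to its own index, and so to any token computed from that index. We therefore let programs themselves serve as names, and analyse these names by an induction carried out inside the forcing relation.

\subsection{Main results and a derived problem}

\textbf{I. On non-syntactical models.}

Let $J$ be the set of all partial injections $j:\pow(\nat)\times\nat\rightharpoonup\nat$. Take one copy $N_j$ of $\nat$ for each $j\in J$, and read $j(a,\alpha)$ as the arrow $a\to\alpha$ inside $N_j$. Then add freely all the missing arrows $a\to\alpha$ with $a$ countable. The powerset of the resulting set is a $\lambda$-model $\U$. Using only surjective $j$'s, and downward closed sets for a canonical preorder, one gets an extensional model $\U_\eta$.

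\begin{thm}\label{T1}
$\Th(\U)=\Thle(\U)=\lb$ and $\Th(\U_\eta)=\Thle(\U_\eta)=\lbe$.
\end{thm}

The word ``non-syntactical'' has no formal definition. We use it in the sense in which it applies to the least graph model of \cite{BMS} and to the models of \cite{Fri75,BB02}: the definition of $\U$ mentions neither terms, nor conversion, nor any other model. The term model does appear in the \emph{proof}, as it does in Friedman's. In fact all the $\lambda$-theories can be read off $\U$.

\begin{thm}\label{T2}
For every consistent $\lambda$-theory $\cT$ there is $j\in J$ such that, for all closed terms $M,N$, we have $M=_\cT N$ if, and only if, $|M|^{\U}\cap N_j=|N|^{\U}\cap N_j$.
\end{thm}

\noindent\textbf{II. On effective models.}

Let $\cR$ be a countable non-trivial partial combinatory algebra, and let $\Mod(\cR)$ be the ccc of modest sets, or partial equivalence relations, over $\cR$. The main example is Kleene's algebra, for which the morphisms are the computable functions.

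\begin{thm}\label{T3}
Every countable well-pointed ccc whose objects are inhabited admits a full and faithful functor into $\Mod(\cR)$ which preserves finite products and exponentials.
\end{thm}

\begin{thm}\label{T4}
The $\lambda$-models given by the reflexive objects of $\Mod(\cR)$ are exactly the countable $\lambda$-models. In particular realizability is complete: every consistent $\lambda$-theory is the theory of a reflexive modest set.
\end{thm}

The numberings in Theorem~\ref{T4} are partial, and their existence is proved by a category argument. For the two least theories we can do much better.

\begin{thm}\label{T5}
Over Kleene's algebra:
\begin{itemize}
\item[(i)] each of $\lb$ and $\lbe$ is the theory of a reflexive modest set whose numbering is total and has $\Delta^0_2$ equality;
\item[(ii)] no non-trivial reflexive modest set with a total numbering has r.e.\ or co-r.e.\ equality.
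\end{itemize}
\end{thm}

For comparison, equality between the r.e.\ elements of an effective domain is $\Pi^0_2$, and it is $\Pi^0_2$-complete for $\pow(\nat)$.

Two limits of these results should be stated. First, we do not address the Scott continuous version \cite{TLCA} of the initial problem, nor the conjectures of \cite{BMS} about Scott's semantics and its refinements. Second, the two groups of results concern different models: we claim no effectivity for $\U$, and the models of Theorem~\ref{T5}(i) are term models with a new numbering. The following question is left open.

\begin{problem}
Is every consistent r.e.\ $\lambda$-theory the theory of a reflexive modest set with a total numbering?
\end{problem}

\part{Preliminaries}

\section{Generalities}

\subsection{Sets and recursion theory}

``Countable'' includes ``finite'', and $\pow_c(G)$ is the set of countable subsets of $G$. If $G$ is preordered and $a\subseteq G$, then $\dn a$ is the downward closure of $a$. The partial recursive function of index $e$ is $\varphi_e$, and $\emptyset'$ is the halting set. A relation is $\Delta^0_2$ if, and only if, it is computable from $\emptyset'$.

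\subsection{Baire category}\label{sec:baire}

Let $W$ be a countable product of non-empty countable discrete spaces; it is a Polish space. A \emph{condition} $p$ is the restriction of an element of $W$ to finitely many coordinates. It determines a basic open set $W_p=\{w: w\supseteq p\}$. We say that $p$ \emph{forces} a property $P\subseteq W$ if $P\cap W_p$ is comeagre in $W_p$. In that case every extension of $p$ forces $P$. By Baire's theorem, countably many properties forced by $p$ hold together at some point of $W_p$.

\begin{proposition}[{\cite[Thms.~8.29 and 21.6]{Kec95}}]\label{prop:baire}
The sets with the Baire property form a $\sigma$-algebra containing the coanalytic sets. If $P$ has the Baire property then, for comeagrely many $w$, we have $w\in P$ if, and only if, some finite restriction of $w$ forces $P$.
\end{proposition}

\section{The untyped $\lambda$-calculus and its models}

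\subsection{$\lambda$-models}

We follow \cite{Bar84}. The sets of terms and of closed terms are $\Lambda$ and $\Lambda^o$. We put $\bI\equiv\lambda x.x$, $\bT\equiv\lambda xy.x$ and $\bF\equiv\lambda xy.y$, and $\underline n$ is the $n$-th numeral.

Let $D$ be a set with a binary application. A function $f:D\to D$ is \emph{representable} if it has the form $e\mapsto de$ for some $d\in D$. A \emph{$\lambda$-model} is such a set together with a choice of a representative $\lambda(f)$ for each representable $f$, in such a way that the clauses
\[
|x|_\sigma=\sigma(x),\qquad |MN|_\sigma=|M|_\sigma|N|_\sigma,\qquad |\lambda x.M|_\sigma=\lambda(e\mapsto|M|_{\sigma[x:=e]})
\]
define an interpretation of all terms in all environments $\sigma$. The theory $\Th(D)$ consists of the pairs $(M,N)$ with $|M|_\sigma=|N|_\sigma$ for all $\sigma$. The order theory of an ordered model is defined in the same way with $\sqsubseteq$.

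The elements $\lambda(f)$ are called \emph{functional}, and $\Fun$ denotes the set of these elements. Two distinct functional elements differ on some argument. The model is \emph{extensional} if $\Fun=D$. It is \emph{non-trivial} if it has two elements; it is then infinite, and $|\bT|\neq|\bF|$.

If $\cT$ is a consistent $\lambda$-theory, the \emph{open term model} $\Lambda/\cT$ is a countable non-trivial $\lambda$-model with theory $\cT$. Its functional elements are the classes of abstractions, and it is extensional when $\cT\supseteq\lbe$ \cite[\S5.2]{Bar84}.

\subsection{Reflexive objects}\label{sec:reflexive}

A \emph{point} of an object $X$ of a ccc is an arrow $1\to X$, and $X$ is \emph{inhabited} if it has a point. The ccc is \emph{well-pointed} if arrows are determined by their action on points. In that case we write $a\in X$ for points, we treat arrows as functions, and we identify the points of $Y^X$ with the arrows $X\to Y$. A category is \emph{countable} if it has countably many arrows.

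A \emph{reflexive object} is an object $D$ with arrows $\Ap:D\to D^D$ and $\lambda:D^D\to D$ such that $\Ap\circ\lambda=\mathit{id}$. In a well-pointed ccc its points form a $\lambda$-model.

Conversely, every $\lambda$-model $D$ arises in this way from its \emph{category of retracts} (Scott and Koymans, see \cite[\S5.5]{Bar84}). The objects of this ccc are the ranges of the representable idempotent functions, and its arrows are the restrictions of representable functions. It is well-pointed, its objects are inhabited, and it is countable when $D$ is.

\part{Graph models of countable arity}

\section{The models $\U$ and $\U_\eta$}

\subsection{Partial pairs and free completions}

\begin{definition}
A \emph{partial pair of countable arity} is a set $A$ with a partial injection $j:\pow_c(A)\times A\rightharpoonup A$. Its \emph{free completion} is the least set $G\supseteq A$ which contains the formal pair $(a,\alpha)$ whenever $a\in\pow_c(G)$, $\alpha\in G$ and $(a,\alpha)\notin\dom(j)$. Formal pairs are taken to be distinct from the elements of $A$. We set
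\[
a\to\alpha\;=\;\begin{cases} j(a,\alpha)&\text{if }(a,\alpha)\in\dom(j),\\ (a,\alpha)&\text{otherwise.}\end{cases}
\]
\end{definition}

The completion is reached in $\omega_1$ stages, so one can define functions on it by recursion on stages. The map $\to$ is a total injection from $\pow_c(G)\times G$ to $G$. It is a bijection if $j$ is onto $A$.

\begin{definition}
For $j\in J$ let $N_j=\{j\}\times\nat$, equipped with the copy of $j$. The web $U$ is the free completion of the disjoint union of all the pairs $N_j$. The web $U_\eta$ is the free completion of the disjoint union of the pairs $N_j$ with $j$ surjective.
\end{definition}

Both webs have the cardinality of the continuum. We preorder $U$ by equality. To preorder $U_\eta$, associate with each preorder $R$ on $U_\eta$ the relation $\Phi(R)$ given by
\[
(a\to\alpha)\;\Phi(R)\;(b\to\beta)\iff \alpha\,R\,\beta\ \text{ and }\ \forall\beta'\in b\ \exists\alpha'\in a\ (\beta'\,R\,\alpha').
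\]
Since $\to$ is a bijection for $U_\eta$, the relation $\Phi(R)$ is again a preorder. The operator $\Phi$ is monotone on the complete lattice of preorders, and we let $\le$ be its least fixed point. Thus, in $U_\eta$,
\begin{equation}\label{eq:order}
(a\to\alpha)\le(b\to\beta)\iff\alpha\le\beta\ \text{ and }\ b\subseteq\dn a,
\end{equation}
and $\le$ is contained in every preorder $R$ such that $\Phi(R)\subseteq R$.

\subsection{The reflexive objects}

A subset of a poset is \emph{countably directed} if each of its countable subsets has an upper bound in it. A monotone map between complete lattices is \emph{$\omega_1$-continuous} if it preserves the joins of countably directed sets. As in the Scott continuous case, complete lattices and these maps form a well-pointed ccc, with function spaces ordered pointwise.

\begin{definition}
Let $G$ be $U$ or $U_\eta$. We denote by $\U$, respectively $\U_\eta$, the lattice of downward closed subsets of $G$, with the operations
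\[
\Ap(X)(Y)=\{\alpha:\exists a\in\pow_c(Y)\ (a\to\alpha)\in X\},\qquad
\lambda(f)=\{a\to\alpha:\alpha\in f(\dn a)\}.
\]
\end{definition}

In the case of $\U$ the lattice is $\pow(U)$, and $\dn a=a$.

\begin{proposition}\label{prop:model}
$\U$ and $\U_\eta$ are reflexive objects in the ccc of complete lattices and $\omega_1$-continuous maps, and $\U_\eta$ is extensional.
\end{proposition}

\begin{proof}
The sets $\Ap(X)(Y)$ and $\lambda(f)$ are downward closed. This is trivial for $\U$, and follows from \eqref{eq:order} and the monotonicity of $f$ for $\U_\eta$. The set $\Ap(X)(Y)$ depends $\omega_1$-continuously on $Y$ because $a$ is countable, and the maps $\Ap$ and $\lambda$ preserve all joins. Every $Y$ is the countably directed union of the sets $\dn a$ with $a\in\pow_c(Y)$. Hence, by the injectivity of $\to$,
\[
\Ap(\lambda(f))(Y)=\bigcup_{a\in\pow_c(Y)}f(\dn a)=f(Y).
\]
Finally, $a\to\alpha$ belongs to $\lambda(\Ap(X))$ exactly when $(b\to\alpha)\in X$ for some $b\subseteq\dn a$. In $\U_\eta$ this is equivalent to $(a\to\alpha)\in X$, by \eqref{eq:order}. Since every element of $U_\eta$ is an arrow, $\lambda(\Ap(X))=X$.
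\end{proof}

In both models the interpretation is monotone in the environment, and it satisfies
\begin{align*}
|MN|_\rho&=\{\alpha:\exists a\in\pow_c(|N|_\rho)\ (a\to\alpha)\in|M|_\rho\},\\
|\lambda x.M|_\rho&=\{a\to\alpha:\alpha\in|M|_{\rho[x:=\dn a]}\}.
\end{align*}

\begin{remark}
It matters that recursive equations are solved only inside the components $N_j$. Suppose that a web $G$ contains, for every $\alpha$, an element $\gamma=\{\gamma\}\to\alpha$. Then $\gamma\in|\lambda x.xx|$, so $\alpha\in|\Omega|$, where $\Omega\equiv(\lambda x.xx)(\lambda x.xx)$. It follows that $|\Omega|=G=|\Omega\bI|$. Thus the largest, coinductive, webs do not have theory $\lb$.
\end{remark}

\section{The theories of $\U$ and $\U_\eta$}

In this section $\G$ is one of the two models, $G$ is its web, and $D$ is a countable non-trivial $\lambda$-model. When $\G=\U_\eta$ we assume that $D$ is extensional.

\subsection{A system of tests for $D$}

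An abstraction contains only arrows. We therefore need a family of subsets of $D$ which separates points, and in which every subset containing a functional element can be presented as an arrow.

\begin{lemma}\label{lem:tests}
There are a countably infinite set $A$, subsets $\ext\alpha\subseteq D$ for $\alpha\in A$, and an injection $(e,\alpha)\mapsto e{::}\alpha$ from $D\times A$ to $A$ with the following properties, where $\widehat d=\{\alpha\in A: d\in\ext\alpha\}$.
\begin{itemize}
\item[(i)] $d\in\ext{e{::}\alpha}$ if, and only if, $de\in\ext\alpha$.
\item[(ii)] $\widehat d\subseteq\widehat{d'}$ implies $d=d'$.
\item[(iii)] There is $\top\in A$ with $\ext\top=D$.
\item[(iv)] If $D$ is extensional then $::$ is onto. Otherwise there is an element $\vartheta$ outside its range with $\ext\vartheta=\Fun$, and every other $\alpha$ outside its range satisfies $\ext\alpha\cap\Fun=\emptyset$.
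\end{itemize}
\end{lemma}

\begin{proof}
For each ordered pair $(d,d')$ of distinct elements we choose a sequence $e_1,e_2,\ldots$ as follows. Put $d_n=de_1\cdots e_n$ and $d'_n=d'e_1\cdots e_n$. As long as $d_n$ and $d'_n$ are both functional, choose $e_{n+1}$ such that $d_ne_{n+1}\neq d'_ne_{n+1}$. The sequence stops when one of them is not functional. In all cases $d_n\neq d'_n$.

We start with the following distinct elements, on which $::$ is partially defined.
\begin{itemize}
\item An element $\top$ with $\ext\top=D$ and $e_*{::}\top=\top$, where $e_*\in D$ is fixed.
\item For each pair $(d,d')$ whose sequence is infinite, elements $\tau_0,\tau_1,\ldots$ with $e_{n+1}{::}\tau_{n+1}=\tau_n$ and
\[
\ext{\tau_n}=\{u\in D: ue_{n+1}\cdots e_m=d_m\text{ for some }m\ge n\}.
\]
\item If $D$ is not extensional, an element $\vartheta$ with $\ext\vartheta=\Fun$ and, for each $u\notin\Fun$, an element $\alpha_u$ with $\ext{\alpha_u}=\{u\}$.
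\end{itemize}
So far $::$ is injective and satisfies (i) where it is defined. Whenever $e{::}\alpha$ is undefined, add a new element as its value, and define its subset of $D$ by (i). After $\omega$ rounds we obtain a countably infinite set $A$ satisfying (i), (iii) and (iv).

For (ii), let $d\neq d'$. If their sequence is infinite, then $\tau_0\in\widehat d\setminus\widehat{d'}$. Suppose that it has length $n$. Let $\alpha=\alpha_{d_n}$ if $d_n\notin\Fun$, and $\alpha=\vartheta$ otherwise. Then $\ext\alpha$ contains $d_n$ and not $d'_n$. By (i), the element $e_1{::}(\cdots{::}(e_n{::}\alpha))$ belongs to $\widehat d\setminus\widehat{d'}$.
\end{proof}

We turn $A$ into a partial pair by setting
\[
j(\widehat e,\alpha)=e{::}\alpha\quad(e\in D,\ \alpha\in A),\qquad\qquad j(A,\top)=\vartheta\quad\text{if $D$ is not extensional.}
\]
By (ii) the sets $\widehat e$ are pairwise distinct and different from $A$. So $j$ is a well-defined partial injection, and it is onto when $D$ is extensional. After numbering $A$, we may therefore identify it with a component $N_j$ of $G$. In $G$ we have $\widehat e\to\alpha=e{::}\alpha$ and, if $\vartheta$ exists, $A\to\top=\vartheta$.

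\subsection{The elements of the web as types}

\begin{notation}
For $P,Q\subseteq D$ let $P\Rightarrow Q=\{d:\forall e\in P\ (de\in Q)\}$. For $X\subseteq G$ let $\ext X=\bigcap_{\alpha\in X}\ext\alpha$, the empty intersection being $D$.
\end{notation}

We extend $\ext{-}$ from $A$ to all the elements of $G$. On the other components we put $\ext\alpha=D$. On the formal pairs we put $\ext{(a,\alpha)}=\ext a\Rightarrow\ext\alpha$, by recursion on stages.

\begin{lemma}\label{lem:types}
For all $a\in\pow_c(G)$ and $\alpha\in G$:
\begin{itemize}
\item[(i)] $\Fun\cap(\ext a\Rightarrow\ext\alpha)\ \subseteq\ \ext{a\to\alpha}\ \subseteq\ (\ext a\Rightarrow\ext\alpha)$;
\item[(ii)] $\ext{\dn a}=\ext a$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $a\to\alpha=\vartheta$, the three sets are $\Fun$, $\Fun$ and $D$. In every other case we have
\begin{equation}\label{eq:arrow}
\ext{a\to\alpha}=\ext a\Rightarrow\ext\alpha.
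\end{equation}
For a formal pair this is the definition. If $a\to\alpha$ lies in a component other than $A$, so does $\alpha$, and both sides are $D$. If it lies in $A$, then $a=\widehat e$ for some $e$. Lemma~\ref{lem:tests}(ii) gives $\ext{\widehat e}=\{e\}$, so that \eqref{eq:arrow} is Lemma~\ref{lem:tests}(i).

(ii) Only $\U_\eta$ needs an argument, and there \eqref{eq:arrow} holds for all arrows. Let $\alpha\,R\,\beta$ mean $\ext\beta\subseteq\ext\alpha$. If $(a\to\alpha)\,\Phi(R)\,(b\to\beta)$, then $\ext\beta\subseteq\ext\alpha$ and $\ext a\subseteq\ext b$, whence $\ext{b\to\beta}\subseteq\ext{a\to\alpha}$. Thus $\Phi(R)\subseteq R$. Therefore $\alpha\le\beta$ implies $\ext\beta\subseteq\ext\alpha$, which proves (ii).
\end{proof}

\begin{lemma}\label{lem:upper}
Let $\sigma$ and $\rho$ be environments in $D$ and $\G$ such that $\sigma(x)\in\ext{\rho(x)}$ for all $x$. If $\alpha\in|M|^{\G}_\rho$, then $|M|^D_\sigma\in\ext\alpha$.
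\end{lemma}

\begin{proof}
By induction on $M$. The case of a variable is the hypothesis.

Let $\alpha\in|PQ|^{\G}_\rho$, and take $a\subseteq|Q|^{\G}_\rho$ with $(a\to\alpha)\in|P|^{\G}_\rho$. By induction $|Q|^D_\sigma\in\ext a$ and $|P|^D_\sigma\in\ext{a\to\alpha}$. The second inclusion of Lemma~\ref{lem:types}(i) gives the result.

Let $(a\to\alpha)\in|\lambda x.P|^{\G}_\rho$, and put $d=|\lambda x.P|^D_\sigma$. For each $e\in\ext a=\ext{\dn a}$, the induction hypothesis applies to $\sigma[x:=e]$ and $\rho[x:=\dn a]$, and gives $de\in\ext\alpha$. Since $d$ is functional, the first inclusion of Lemma~\ref{lem:types}(i) gives $d\in\ext{a\to\alpha}$.
\end{proof}

\subsection{Completeness}

For an environment $\sigma$ in $D$, let $\widehat\sigma$ be the environment $x\mapsto\dn\widehat{\sigma(x)}$ in $\G$.

\begin{theorem}\label{thm:slice}
For all $M$ and $\sigma$, if $d=|M|^D_\sigma$ then $|M|^{\G}_{\widehat\sigma}\cap N_j=\widehat d$.
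\end{theorem}

\begin{proof}
We have $\sigma(x)\in\ext{\widehat\sigma(x)}$ by Lemma~\ref{lem:types}(ii), so Lemma~\ref{lem:upper} gives the inclusion from left to right. We prove $\widehat d\subseteq|M|^{\G}_{\widehat\sigma}$ by induction on $M$, for all $\sigma$. The case of a variable is clear.

Let $M\equiv PQ$, $u=|P|^D_\sigma$ and $e=|Q|^D_\sigma$, and let $\alpha\in\widehat{ue}$. Then $\widehat e\to\alpha=e{::}\alpha$ belongs to $\widehat u$. By induction $\widehat u\subseteq|P|^{\G}_{\widehat\sigma}$ and $\widehat e\subseteq|Q|^{\G}_{\widehat\sigma}$. As $\widehat e$ is countable, $\alpha\in|PQ|^{\G}_{\widehat\sigma}$.

Let $M\equiv\lambda x.P$. The induction hypothesis gives, for every $e\in D$,
\begin{equation}\label{eq:ih}
\widehat{de}\subseteq|P|^{\G}_{\widehat\sigma[x:=\dn\widehat e]}.
\end{equation}
Let $\gamma\in\widehat d$. Since $d$ is functional, Lemma~\ref{lem:tests}(iv) leaves two cases. If $\gamma=\widehat e\to\alpha$, then $\alpha\in\widehat{de}$, and \eqref{eq:ih} shows that $\gamma\in|M|^{\G}_{\widehat\sigma}$. If $\gamma=\vartheta=A\to\top$, take any $e$. We have $\top\in\widehat{de}$ and $\widehat e\subseteq A$. So $\top\in|P|^{\G}_{\widehat\sigma[x:=\dn A]}$ by \eqref{eq:ih} and monotonicity, and again $\gamma\in|M|^{\G}_{\widehat\sigma}$.
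\end{proof}

\begin{proof}[Proof of Theorems~\ref{T1} and~\ref{T2}]
Theorem~\ref{thm:slice} and Lemma~\ref{lem:tests}(ii) give $\Thle(\G)\subseteq\Th(D)$. Taking $D=\Lambda/\lb$ and using Proposition~\ref{prop:model}, we get
\[
\lb\subseteq\Th(\U)\subseteq\Thle(\U)\subseteq\lb.
\]
The same argument applies to $\U_\eta$ with $D=\Lambda/\lbe$. For Theorem~\ref{T2}, apply Theorem~\ref{thm:slice} to $\U$ and $D=\Lambda/\cT$, and use the injectivity of $d\mapsto\widehat d$.
\end{proof}

\begin{remark}
The clauses defining $\alpha\in|M|^{\U}_\rho$ are the rules of an intersection type system with countable intersections and closed systems of recursive type definitions. Theorem~\ref{T1} says that two terms have the same typings in this system exactly when they are $\beta$-convertible.
\end{remark}

\part{Effective $\lambda$-models}

\section{Reflexive modest sets}

Let $\cR$ be a countable partial combinatory algebra with more than one element. We only use standard facts from \cite[Ch.~1]{vO08}: $\cR$ is combinatory complete, it has pairwise distinct numerals, and it has a total tupling $\langle-,\ldots,-\rangle$ which is representable together with its projections. \emph{Kleene's algebra} is $\nat$ with $e\,t=\varphi_e(t)$.

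\begin{definition}
A \emph{modest set} is a set $X$ with a partial surjection $\nu_X:\cR\rightharpoonup X$, called its \emph{numbering}. An element $e\in\cR$ \emph{tracks} $f:X\to Y$ if, for every $t\in\dom(\nu_X)$, the element $e\,t$ is defined and $\nu_Y(e\,t)=f(\nu_X(t))$. The category $\Mod(\cR)$ has modest sets as objects and tracked functions as arrows.
\end{definition}

This category is a well-pointed ccc. Products are numbered by pairs. The exponential $Y^X$ is the set of tracked functions, each numbered by its trackers.

Thus a numbering $\nu$ makes a $\lambda$-model $D$ into a reflexive modest set exactly when the following conditions hold.
\begin{itemize}
\item[(E1)] Application is tracked.
\item[(E2)] Every tracked $f:D\to D$ is representable, and there is $L\in\cR$ such that $\nu(L\,e)=\lambda(f)$ whenever $e$ tracks $f$.
\end{itemize}

\begin{example}
Let $D$ be a weakly effective Scott continuous model in the sense of \cite{BMS}. Its r.e.\ elements, with an adequate numeration, satisfy (E1) and (E2) over Kleene's algebra. Condition (E2) comes from the Myhill--Shepherdson theorem for effective domains \cite[Ch.~10]{SLG94}. So reflexive modest sets generalize the effective models of \cite{BMS}.

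These r.e.\ elements also form a countable combinatory algebra, which may itself be taken for $\cR$. For instance, Theorem~\ref{T4} applies to the partial equivalence relations on the r.e.\ part of the graph model $P_\omega$.
\end{example}

\section{The embedding theorem}\label{sec:embedding}

We fix a countable well-pointed ccc $\bC$ whose objects are inhabited, with chosen products and exponentials.

\subsection{Tokens and names}

Label the objects and arrows of $\bC$ by distinct numerals of $\cR$. For objects $X,Y$, an arrow $f$, a numeral $n$ and $t,u,e\in\cR$, put
\begin{align*}
\ctok_X(n)&=\langle0,\langle X,n\rangle\rangle,&\cmap_f(t)&=\langle1,\langle f,t\rangle\rangle,\\
\cpair_{X,Y}(t,u)&=\langle2,\langle X,Y,t,u\rangle\rangle,&\clam_{X,Y}(e)&=\langle3,\langle X,Y,e\rangle\rangle.
\end{align*}
An element of $\cR$ has at most one such decomposition. For fixed subscripts these operations are representable in $\cR$, so the labelling need not be effective.

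The elements $\ctok_X(n)$ are the \emph{tokens of type $X$}. A \emph{valuation} $w$ assigns to each token $c$ of type $X$ either a point of $X$ or a special symbol $*$. The token is \emph{live} in $w$ if $w(c)\neq *$. The valuations form a space $W$ as in Section~\ref{sec:baire}.

\begin{definition}\label{def:names}
For $w\in W$, the relations $t\names_w a:X$, read ``$t$ names the point $a$ of $X$'', are the least ones closed under the following rules.
\begin{itemize}
\item[(N1)] If $c$ is a live token of type $X$, then $c\names_w w(c):X$.
\item[(N2)] If $t\names_w a:X$ and $f:X\to Y$ is in $\bC$, then $\cmap_f(t)\names_w f(a):Y$.
\item[(N3)] If $t\names_w a:X$ and $u\names_w b:Y$, then $\cpair_{X,Y}(t,u)\names_w(a,b):X\times Y$.
\item[(N4)] Let $g:X\to Y$ be in $\bC$. If $e\,c$ is defined and $e\,c\names_w g(w(c)):Y$ for every live token $c$ of type $X$, then $\clam_{X,Y}(e)\names_w g:Y^X$.
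\end{itemize}
We say that $t$ is \emph{valid} in $w$ if it names some point.
\end{definition}

The form of $t$ determines the only rule which can apply to it, and the object in which it can name a point. We call this object the \emph{type} of $t$, and we often omit it. Derivations are well-founded, but infinitely branching. Note that (N4) tests $e$ on tokens only; this is what makes the definition monotone.

\begin{definition}
An element $e\in\cR$ is \emph{$(X,Y)$-coherent} in $w$ if there is a set-theoretic function $h$ from the points of $X$ to the points of $Y$ such that $e\,c$ is defined and $e\,c\names_w h(w(c)):Y$ for every live token $c$ of type $X$.
\end{definition}

If $\clam_{X,Y}(e)$ is valid then $e$ is $(X,Y)$-coherent. Our aim is the converse, for a suitable valuation.

\subsection{Generic valuations}

A valuation is \emph{rich} if every point of every object $X$ is the value of infinitely many tokens of type $X$. The rich valuations form a dense $G_\delta$ set.

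\begin{lemma}\label{lem:functional}
If $w$ is rich, then each $t$ names at most one point in $w$.
\end{lemma}

\begin{proof}
We show by induction on the derivation of $t\names_w a$ that $t\names_w a'$ implies $a=a'$. The first three rules are immediate. Suppose that $\clam_{X,Y}(e)$ names $g$ and $g'$. The induction hypothesis, applied to $e\,c$, gives $g(w(c))=g'(w(c))$ for every live token $c$ of type $X$. Then $g=g'$, because $w$ is rich and $\bC$ is well-pointed.
\end{proof}

\begin{lemma}\label{lem:bp}
The sets $\{w: t\text{ is valid in }w\}$ and $\{w: e\text{ is $(X,Y)$-coherent in }w\}$ have the Baire property.
\end{lemma}

\begin{proof}
Let $I$ be the countable set of triples $(t,a,X)$ with $t\in\cR$ and $a\in X$. The set of pairs $(w,Z)\in W\times\pow(I)$ such that $Z$ is closed under (N1)--(N4) for $w$ is Borel. We have $t\names_w a:X$ if, and only if, every such $Z$ contains $(t,a,X)$. Hence $\{w:t\names_w a:X\}$ is coanalytic. Validity is a countable union of these sets. Coherence says that for each $a\in X$ there is $b\in Y$ such that $e\,c\names_w b:Y$ for all tokens $c$ of type $X$ with $w(c)=a$. All these quantifiers range over countable sets, so Proposition~\ref{prop:baire} applies.
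\end{proof}

\begin{definition}
A valuation $v$ is \emph{generic} if it is rich and, for each of the countably many sets $P$ of Lemma~\ref{lem:bp}, we have $v\in P$ if, and only if, some finite restriction of $v$ forces $P$.
\end{definition}

By Proposition~\ref{prop:baire} the generic valuations form a comeagre set, so there is one.

\subsection{Uniformity}

The next two lemmas show that the point named by $t$ depends on the values of finitely many tokens, and that this dependence is an arrow of $\bC$. We fix a rich valuation $v$.

\begin{notation}
For a finite set $S$ of tokens, $\Pi_S$ is the product in $\bC$ of the types of those tokens of $S$ which are live in $v$. A point $x\in\Pi_S$ determines a condition $p_x$ with domain $S$. It sends each of those tokens to the corresponding component of $x$, and the other tokens of $S$ to $*$.
\end{notation}

\begin{definition}
An element $t$ of type $Y$ is \emph{uniform} if, for every finite set $S$ of tokens, there is an arrow $F:\Pi_S\to Y$ of $\bC$ such that, for all $x\in\Pi_S$,
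\[
p_x\text{ forces ``$t$ is valid''}\quad\Longrightarrow\quad p_x\text{ forces ``$t$ names $F(x)$''.}
\]
\end{definition}

\begin{lemma}\label{lem:step}
Suppose that $e\,c$ is defined, of type $Y$ and uniform, for every token $c$ of type $X$ which is live in $v$. Then for every finite $S$ there is an arrow $F:\Pi_S\to Y^X$ of $\bC$ such that, for all $x\in\Pi_S$,
\[
p_x\text{ forces ``$e$ is $(X,Y)$-coherent''}\quad\Longrightarrow\quad p_x\text{ forces ``$\clam_{X,Y}(e)$ names $F(x)$''.}
\]
\end{lemma}

\begin{proof}
Let $Q$ be the set of tokens of type $X$ which are live in $v$ and do not belong to $S$. It is infinite, since $X$ is inhabited and $v$ is rich. For $c\in Q$ we have $\Pi_{S\cup\{c\}}\cong\Pi_S\times X$. Let $F_c:\Pi_S\times X\to Y$ be given by the uniformity of $e\,c$ for the set $S\cup\{c\}$. Fix $c_0\in Q$, and let $F$ be the transpose of $F_{c_0}$.

Assume that $p_x$ forces the coherence of $e$. For $c\in Q$ and $a\in X$, the condition $p_x\cup\{c\mapsto a\}$ then forces $e\,c$ to be valid. Therefore
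\begin{equation}\label{eq:forces}
p_x\cup\{c\mapsto a\}\text{ forces ``$e\,c$ names $F_c(x,a)$''.}
\end{equation}

We first show that $F_c(x,a)$ does not depend on $c$. Let $c\in Q$ be different from $c_0$. By Baire's theorem there is a rich valuation extending $p_x\cup\{c\mapsto a,\ c_0\mapsto a\}$ in which $e$ is coherent, $e\,c$ names $F_c(x,a)$, and $e\,c_0$ names $F_{c_0}(x,a)$. In this valuation $c$ and $c_0$ have the same value. So coherence and Lemma~\ref{lem:functional} give
\begin{equation}\label{eq:indep}
F_c(x,a)=F_{c_0}(x,a)=F(x)(a).
\end{equation}

Now each of the following properties holds for comeagrely many $w\supseteq p_x$.
\begin{itemize}
\item[(a)] $w$ is rich, and $e$ is $(X,Y)$-coherent in $w$, say with function $h_w$.
\item[(b)] For all $c\in Q$ and $a\in X$, if $w(c)=a$ then $e\,c\names_w F(x)(a)$.
\item[(c)] For every $a\in X$ there is $c\in Q$ with $w(c)=a$.
\end{itemize}
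Indeed, (a) holds by assumption. By \eqref{eq:forces} and \eqref{eq:indep}, the failure of (b) is a countable union of meagre sets. Property (c) defines a dense $G_\delta$ set, because $Q$ is infinite.

For such a $w$, Lemma~\ref{lem:functional} gives $h_w(a)=F(x)(a)$ for all $a\in X$. So $h_w$ is the arrow $F(x)$ of $\bC$, and (N4) gives $\clam_{X,Y}(e)\names_w F(x)$.
\end{proof}

\begin{lemma}\label{lem:uniform}
Every $t$ which is valid in $v$ is uniform.
\end{lemma}

\begin{proof}
By induction on the derivation of $t\names_v a$. Let $S$ be finite.

(N1) Here $t$ is a token which is live in $v$. If $t\in S$, take for $F$ the corresponding projection. If $t\notin S$, then no $p_x$ forces $t$ to be valid, since $p_x$ can be extended by $t\mapsto *$. In that case the constant arrow with value $a$ will do.

(N2) Let $t=\cmap_f(u)$. In every valuation, the validity of $t$ implies that of $u$. If $F$ works for $u$, then $f\circ F$ works for $t$.

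(N3) In the same way, take the pairing of the arrows given for the two components.

(N4) Let $t=\clam_{X,Y}(e)$. The induction hypothesis is exactly the assumption of Lemma~\ref{lem:step}. A condition which forces $t$ to be valid also forces $e$ to be coherent, so the arrow given by that lemma works.
\end{proof}

\begin{proposition}\label{prop:key}
If $v$ is generic and $e$ is $(X,Y)$-coherent in $v$, then $\clam_{X,Y}(e)$ is valid in $v$.
\end{proposition}

\begin{proof}
For each token $c$ of type $X$ which is live in $v$, the element $e\,c$ has type $Y$ and is valid in $v$. By Lemma~\ref{lem:uniform} it is uniform, so Lemma~\ref{lem:step} applies to $e$. By genericity, the restriction of $v$ to some finite set $S$ forces the coherence of $e$. This restriction is $p_x$ for some $x\in\Pi_S$. It therefore forces $\clam_{X,Y}(e)$ to be valid, and genericity gives the conclusion.
\end{proof}

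\subsection{The embedding and its consequences}

\begin{proof}[Proof of Theorem~\ref{T3}]
Fix a generic $v$. Let $E(X)$ be the set of points of $X$, with $\nu_X(t)=a$ when $t\names_v a:X$. This is a modest set, by richness and Lemma~\ref{lem:functional}. An arrow $f$ of $\bC$ is tracked by $t\mapsto\cmap_f(t)$. So $E$ is a functor, and it is faithful because $\bC$ is well-pointed.

\emph{Fullness.} Let $e$ track a function $h:E(X)\to E(Y)$. Live tokens name their values, so $e$ is $(X,Y)$-coherent in $v$ with function $h$. By Proposition~\ref{prop:key}, $\clam_{X,Y}(e)$ names some arrow $g$ of $\bC$. By (N4) and Lemma~\ref{lem:functional}, $g$ and $h$ agree on the values of the live tokens of type $X$, that is, everywhere. Thus $h$ is an arrow of $\bC$, and
\begin{equation}\label{eq:lam}
\clam_{X,Y}(e)\names_v h:Y^X\quad\text{whenever $e$ tracks $h$.}
\end{equation}

\emph{Products.} The object $E(1)$ is a singleton, hence terminal. The canonical bijection from $E(X\times Y)$ to $E(X)\times E(Y)$ is tracked because the projections are. Its inverse is tracked by $\langle t,u\rangle\mapsto\cpair_{X,Y}(t,u)$.

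\emph{Exponentials.} The evaluation of $\bC$ gives a tracked map $E(Y^X)\times E(X)\to E(Y)$. Its transpose $E(Y^X)\to E(Y)^{E(X)}$ is a bijection, since $E$ is full and faithful. By \eqref{eq:lam} its inverse is tracked by $e\mapsto\clam_{X,Y}(e)$.
\end{proof}

\begin{remark}
A full Cartesian closed subcategory of $\Mod(\cR)$ is well-pointed, and a non-empty modest set is inhabited. So Theorem~\ref{T3} characterizes, up to equivalence, the countable full Cartesian closed subcategories consisting of non-empty modest sets.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T4}]
A modest set over $\cR$ is countable. Conversely, let $D$ be a countable $\lambda$-model, and apply Theorem~\ref{T3} to its category of retracts (Section~\ref{sec:reflexive}). Since $E$ preserves exponentials, $E(D)$ is a reflexive object. It has the same points, the same application and the same map $\lambda$ as $D$. For the last assertion take $D=\Lambda/\cT$.
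\end{proof}

In particular, the theories which Salibra \cite{Sal03} showed to be omitted by all ordered models with a least element are represented by modest sets. Theorem~\ref{T3} also has a typed consequence.

\begin{corollary}
Every countable Henkin model of the simply typed $\lambda$-calculus, with non-empty types, is isomorphic to the hierarchy of all tracked functionals over suitable modest sets.
\end{corollary}

\begin{proof}
Consider the finite products of the types of the model, and the functions whose components are represented, in curried form, in the model. They form a countable well-pointed ccc with inhabited objects, to which Theorem~\ref{T3} applies.
\end{proof}

\section{Totally numbered models}

We now work over Kleene's algebra. The \emph{equality} of a total numbering $\nu$ is the relation $\nu(m)=\nu(n)$. We identify $\Lambda$ with $\nat$ by an effective bijection, so that each $\varphi_e$ is a partial map on terms.

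\subsection{Models of $\lb$ and $\lbe$ with $\Delta^0_2$ equality}

Let $\cT$ be $\lb$ or $\lbe$. For these theories a representable function can be recovered from its values at two suitable variables.

\begin{lemma}\label{lem:two}
Let $x,y,z$ be distinct variables, and let $H,P,Q$ be terms with $y\notin\FV(P)$. If $H[z:=x]=_\cT P$ and $H[z:=y]=_\cT Q$, then $H=_\cT Q[y:=z]$.
\end{lemma}

\begin{proof}
By the Church--Rosser theorem, $H[z:=x]$ reduces to a reduct $N$ of $P$, and $y\notin\FV(N)$. Replacing a free variable by a free variable creates no $\beta$- or $\eta$-redex. So this reduction comes from a reduction of $H$ to a term $H'$ with $H'[z:=x]\equiv N$. Then $y\notin\FV(H')$, and
\[
H=_\cT H'\equiv H'[z:=y][y:=z]=_\cT Q[y:=z].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}(i)]
Split the variables effectively into \emph{ordinary} variables $x_{e,k}$, for $e,k\in\nat$, and infinitely many \emph{tokens}. Call a term \emph{ordinary} if all its free variables are. Let $D$ be the set of ordinary terms modulo $\cT$; it is a copy of the open term model. We shall assign an ordinary term $v(c)$ to each token $c$. Writing $t^v$ for the result of this substitution in $t$, we put $\nu(t)=[t^v]_\cT$. This is a total numbering of $D$, and it satisfies (E1).

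\emph{The abstraction algorithm.} Given $e$, define successively:
\begin{itemize}
\item $x_e=x_{e,0}$ and $P_e=\varphi_e(x_e)$;
\item $y_e=x_{e,k}$, for the least $k>0$ such that $x_{e,k}\notin\FV(P_e)$;
\item $Q_e=\varphi_e(y_e)$ and $L(e)=\lambda y_e.Q_e$.
\end{itemize}
The map $L$ is partial recursive. If $L(e)$ is defined, let $R_e$ be the finite set of tokens free in $P_e$ or $Q_e$; otherwise let $R_e=\emptyset$. The set $R_e$ can be computed from $e$ with the oracle $\emptyset'$. The assignment $v$ will obey the following restraint:
\begin{equation}\label{eq:restraint}
\text{if $c\in R_e$, then no variable $x_{e,k}$ is free in $v(c)$.}
\end{equation}

\emph{Construction of $v$.} We use the oracle $\emptyset'$, which decides $=_\cT$. There is one stage for each pair $(e,M)$ with $M$ ordinary, and each stage assigns finitely many tokens. Stage $(e,M)$ begins by assigning $\bI$ to the least unassigned token and to all the unassigned tokens of $R_e$. If $L(e)$ is undefined, the stage ends. Otherwise $P_e^v$ and $Q_e^v$ are now determined.

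Choose an unassigned token $c$ outside $R_e$, and outside every $R_{e'}$ such that some $x_{e',k}$ is free in $M$. If $\varphi_e(c)$ is undefined, the stage ends. Otherwise assign $\bI$ to all the unassigned tokens free in $\varphi_e(c)$, except $c$. Let $H$ be the result of replacing in $\varphi_e(c)$ each free token other than $c$ by its value. Put
\[
v(c)=\begin{cases}
x_e&\text{if }H[c:=x_e]\neq_\cT P_e^v,\\
y_e&\text{if }H[c:=x_e]=_\cT P_e^v\text{ and }H[c:=y_e]\neq_\cT Q_e^v,\\
M&\text{otherwise.}
\end{cases}
\]
The choice of $c$ ensures \eqref{eq:restraint}. The map $v$ is total and computable from $\emptyset'$, so the equality of $\nu$ is $\Delta^0_2$.

\emph{Verification of (E2).} Let $e$ track $f:D\to D$. Then $\varphi_e$ is total, and
\[
f([x_e]_\cT)=[P_e^v]_\cT,\qquad f([y_e]_\cT)=[Q_e^v]_\cT.
\]
By \eqref{eq:restraint} we have $y_e\notin\FV(P_e^v)$ and $L(e)^v\equiv\lambda y_e.(Q_e^v)$.

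Let $M$ be ordinary, and let $c$ and $H$ be as in stage $(e,M)$. Since $e$ tracks $f$,
\[
f([v(c)]_\cT)=[H[c:=v(c)]]_\cT.
\]
This excludes the first two cases in the definition of $v(c)$. Hence $v(c)=M$, and Lemma~\ref{lem:two} gives $H=_\cT Q_e^v[y_e:=c]$. Therefore
\[
f([M]_\cT)=[Q_e^v[y_e:=M]]_\cT=\nu(L(e))\,[M]_\cT.
\]
So the functional element $\nu(L(e))$ represents $f$, which means that it equals $\lambda(f)$.
\end{proof}

\subsection{Can the equality be r.e.?}

In the models just built, equality is r.e.\ on the interpretations of closed terms. We show that it cannot be r.e.\ on the whole of a totally numbered model. The tool is the following standard form of self-reference, which also underlies Visser's work \cite{Vis80}.

\begin{lemma}\label{lem:self}
For every partial recursive $\psi:\Lambda^o\times\nat\rightharpoonup\Lambda^o$ there is $V\in\Lambda^o$ such that $V\underline n=_\beta\psi(V,n)$ whenever $\psi(V,n)$ is defined.
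\end{lemma}

\begin{proof}
Let $B$ $\lambda$-define $\psi$ on codes, and let $\mathbf E$ be Kleene's self-interpreter, so that $\mathbf E\ulcorner M\urcorner=_\beta M$ for closed $M$ \cite[\S\S8.1, 8.4]{Bar84}. The second fixed point theorem \cite[\S6.5]{Bar84} gives a closed $V$ with $V=_\beta\lambda x.\mathbf E(B\ulcorner V\urcorner x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}(ii)]
Let $D$ be non-trivial, with a total numbering $\nu$ satisfying (E1) and (E2). Every closed term can be effectively converted into a combination of $\mathbf K$ and $\mathbf S$. So by (E1) there is a recursive $g$ with $\nu(g(M))=|M|$ for all $M\in\Lambda^o$.

\emph{Suppose that equality is co-r.e.} Let $\psi(V,0)$ search for a confirmation that $|V\underline0|\neq|\bT|$ or that $|V\underline0|\neq|\bF|$. It returns $\bT$ if the former is found first, and $\bF$ if the latter is. The search always succeeds, and Lemma~\ref{lem:self} gives a contradiction.

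\emph{Suppose that equality is r.e.} We write $V_{s,t}$ for $V\underline{\langle s,t\rangle}$. If $t\le s$, put $\psi(V,\langle s,t\rangle)=\bT$. If $t>s$, search in parallel for
\begin{itemize}
\item[(a)] a number $t'<t$ with $\nu(t')=\nu(t)$, in which case return $V_{s,t'}$;
\item[(b)] a confirmation that $|V_{s,t}|=|\bT|$, in which case return $\bF$.
\end{itemize}
Take $V$ from Lemma~\ref{lem:self}. Search (b) never succeeds first, since otherwise $|\bT|=|V_{s,t}|=|\bF|$.

Given $t$, let $m$ be the least number with $\nu(m)=\nu(t)$. If $m\le s$, induction on $t$ gives $V_{s,t}=_\beta\bT$. If $m>s$, it gives $V_{s,t}=_\beta V_{s,m}$. In the latter case $|V_{s,m}|\neq|\bT|$, because search (a) fails for $m$, so that search (b) must fail as well. Hence $h_s(\nu(t))=|V_{s,t}|$ defines a function $h_s:D\to D$. It takes the value $|\bT|$ exactly on $\nu(0),\ldots,\nu(s)$. As $D$ is infinite, $h_s$ is not constant.

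From $k$ we can compute an index $e_k$ of the total function
\[
t\longmapsto\begin{cases}g(V_{s,t})&\text{if $\varphi_k(k)$ halts in exactly $s$ steps, with $s\le t$,}\\ g(\bT)&\text{if it does not halt within $t$ steps.}\end{cases}
\]
If $\varphi_k(k)$ halts in $s$ steps, then $e_k$ tracks $h_s$. Otherwise $e_k$ tracks the constant function with value $|\bT|$. By (E2), $\varphi_k(k)$ diverges if, and only if, $\nu(L\,e_k)=|\lambda x.\bT|$. The complement of the halting set would then be r.e., a contradiction.
\end{proof}

\end{document}
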